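\documentclass[aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathbf J}
\newcommand{\vv}{\mathbf v}
\newcommand{\RR}{\mathbf R}
\newcommand{\br}{\bar\rho}
\newcommand{\bD}{\bar D}
\newcommand{\bs}{\bar\sigma}
\newcommand{\stm}[2]{\par\medskip\noindent\textbf{#1.} \emph{#2}\par\medskip}

\begin{document}
\title{Large deviations in boundary-driven systems: Exact truncation error and the optimal number of modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large-deviation function of a boundary-driven diffusive system is a minimal action over density histories, and numerical work indicates that a few spatial modes capture it. We determine how many are needed, for general transport coefficients and any driving, including at profiles where several histories compete. With $M$ normal modes in $d\le3$ dimensions the leading error is proportional to $M^{-3/d}$, with a coefficient given by an explicit boundary integral. With the best possible modes, accuracy $\varepsilon$ requires of order $\ln^2(1/\varepsilon)$ of them in every dimension. In one dimension an explicit, model-independent basis achieves this optimum.
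\end{abstract}
\maketitle

A diffusive system of $N$ particles held between unequal reservoirs occasionally displays a density profile $\rho_f$ far from its typical one. The probability of this event behaves as $\exp(-N\phi[\rho_f])$. The \emph{large-deviation function} (LDF) $\phi$ takes over the role of the free energy, and macroscopic fluctuation theory expresses it as the least action of a history ending at $\rho_f$ \cite{MFT02,MFT15}.

This minimization has been solved with a non-local result only for special one-dimensional models \cite{DLS,BGL}. General transport coefficients have been treated perturbatively in the driving \cite{BD,SS}. Beyond that regime one minimizes numerically \cite{ERV}, and several histories may compete, which makes $\phi$ singular \cite{Lagr,cusp}. Bunin, Kafri and Podolsky \cite{BKP} proposed restricting the history to the $M$ slowest normal modes of the linearized problem. For a smooth profile of the symmetric simple exclusion process (SSEP) they found relative errors of $2\%$ at $M=2$ and about $10^{-5}$ at $M=15$, and they inferred that a finite-dimensional effective theory describes $\phi$. Their evidence consists of examples. The convergence proofs for minimum action methods that we know concern ordinary differential equations \cite{ODE} or semilinear fields with non-conserving noise \cite{SPDE}, and do not cover this problem.

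In this Letter we prove the finite-dimensional description and find its exact accuracy. We compute the leading error of the normal-mode truncation, which is algebraic in $M$ and originates entirely at the reservoirs. We then show that a different choice of modes gives an error $e^{-c\sqrt M}$, and that no choice improves the exponent $1/2$. The results need no weak driving, small amplitude, convexity of the action, or uniqueness of the optimal history. The proofs are in the Appendix.

The system occupies a bounded connected domain $A\subset\mathbb R^d$ with smooth boundary, where the density is fixed to a smooth function $\rho_B$. The diffusivity $D(\rho)$ and mobility $\sigma(\rho)$ are smooth and positive on an open interval $I$ of densities. We allow two classes of models:
\begin{itemize}
\item lattice gases, with $I=(0,1)$, $D$ and $\sigma$ smooth on $[0,1]$, $D>0$ there, and $\sigma(0)=\sigma(1)=0$;
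\item models with $I=\mathbb R$, whose $D$ and $\sigma$ lie between positive constants and have bounded derivatives.
\end{itemize}
Set $\chi=\sigma/2D$. The chemical potential, defined by $\mu'=1/\chi$, maps $I$ onto $\mathbb R$ in both classes. The typical profile $\br$ solves $\nabla\cdot(D\nabla\br)=0$, and a bar denotes evaluation at $\br$. The final profile $\rho_f:\bar A\to I$ is smooth and equals $\rho_B$ on $\partial A$.

Let $s=-t\ge0$ be the time remaining before the observation. The action and the LDF are
\begin{equation}
S[\rho]=\inf_{\J:\ \partial_s\rho=\nabla\cdot\J}\ \int_0^\infty\!ds\int_A\frac{|\J+D\nabla\rho|^2}{2\sigma},\qquad \phi=\inf_\rho S[\rho].\label{S}
\end{equation}
A history is a function $\rho=\br+u$ with $\rho(0)=\rho_f$, $u=0$ on $\partial A$, and
\[
\|u\|_\E^2=\int_0^\infty\big(\|\nabla u\|_{L^2}^2+\|\partial_su\|_{H^{-1}}^2\big)\,ds<\infty .
\]
We show below that optimal histories exist and that each one solves Hamilton's equations classically. Let $p$ be the conjugate field, so that $\J+D\nabla\rho=\sigma\nabla p$, and let $\nu=\mu(\rho)-p$. This change of variables underlies the SSEP solution \cite{DLS,MFT02} and was used for general coefficients in \cite{SS}. The equations become
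\begin{equation}
\partial_sp=D\Delta p+\tfrac12\sigma'|\nabla p|^2,\qquad
-\partial_s\nu=D\Delta\nu+\tfrac12\sigma'|\nabla\nu|^2,\qquad \mu(\rho)=p+\nu,\label{H}
\end{equation}
with $(p,\nu)=(0,\bar\mu)$ on $\partial A$ and as $s\to\infty$.

For a finite-dimensional space $V$ of functions, let $\phi_V\ge\phi$ be the infimum of $S$ over histories with $u(s)\in V$ for all $s$. In \cite{BKP}, $V$ is spanned by the first $M$ normal modes $\rho_k$, defined by
\begin{equation}
-\bD\Delta e_k=\lambda_ke_k,\qquad \lambda_k\rho_k=\Delta(\bD\rho_k)-\nabla\cdot(\bs\nabla e_k),\label{modes}
\end{equation}
with zero boundary values and $\lambda_1\le\lambda_2\le\cdots$.\footnote{Equation (\ref{modes}) is the linearization for general $D$. It coincides with the form written in \cite{BKP} when $D$ is constant, as in all their examples.} We call the resulting value $\phi_M$. Expand an optimal history as $u=\sum_ka_k(s)\rho_k$ and put $h=\sum_ka_k(s)e_k$. This is the conjugate field that linear theory would assign to $u$. On the boundary define
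\begin{equation}
b=\sigma'\big[\br_n(p_n-h_n)+p_n(u_n-\chi p_n)\big]-D'u_n^2,\label{b}
\end{equation}
where the subscript $n$ denotes the normal derivative.

\stm{Theorem 1}{Let $d\le3$ and let $\rho_f-\br$ be a finite combination of normal modes. Then
\begin{equation}
\lim_{M\to\infty}\lambda_M^{3/2}\,(\phi_M-\phi)=\min K,\qquad K=\frac1{3\pi}\int_0^\infty\!ds\oint_{\partial A}\frac{D^{3/2}}{\sigma}\,b^2,\label{K}
\end{equation}
where the minimum is over the optimal histories.}

By Weyl's law $\lambda_M\sim\mathrm{const}\cdot M^{2/d}$, so the error is of order $M^{-3/d}$. Its origin is a boundary condition. Every $e_k$ has zero Laplacian on $\partial A$, whereas the nonlinear dynamics enforces $\Delta h=2b/\sigma$ there. The truncated history accommodates this mismatch in a layer of width $\lambda_M^{-1/2}$.

As an example take the one-dimensional SSEP, with $D=1$, $\chi=\rho(1-\rho)$ and $\br=\rho_0+ax$ on $[0,1]$. For the one-mode profile $\rho_f=\br+\epsilon(\bar\chi-a^2/\pi^2)\sin\pi x$, Eq. (\ref{K}) gives
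\begin{equation}
\lim_{M\to\infty}M^3(\phi_M-\phi)=\frac{(1-2\rho_0)^2\,\epsilon^4a^4}{3\pi^6\rho_0(1-\rho_0)}+O(a^5).\label{ssep}
\end{equation}
The small factor $a^4$ is consistent with the high accuracy seen at low $M$. Nevertheless $K>0$ for almost all reservoir densities and amplitudes, at weak or strong driving. Normal modes therefore require $M\propto\varepsilon^{-d/3}$ for accuracy $\varepsilon$ whenever $\min K>0$.

We next optimize the modes themselves, and define $\phi_M^*=\inf_{\dim V\le M}\phi_V$. The profile $\rho_f$ is now an arbitrary smooth one. The relevant quantity is the boundary value of
\begin{equation}
\beta=\nabla\cdot(D\nabla\rho-\sigma\nabla\nu)\big|_{s=0}.\label{beta}
\end{equation}
It is the rate at which the bulk equation would change a density that the reservoir holds fixed.

\stm{Theorem 2}{Let $d$ be arbitrary.
(a) If $D$ and $\sigma$ are analytic on $I$, then $\phi_M^*-\phi\le e^{-c\sqrt M}$ for some $c>0$ and all large $M$.
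(b) If $\beta\not\equiv0$ on $\partial A$ for each optimal history, then $\phi_M^*-\phi\ge e^{-C\sqrt M}$ for some $C$ and all large $M$.}

The hypothesis of (b) holds for a $C^1$-dense set of profiles in every model, and for almost all parameters in the SSEP example. Under the two hypotheses, the least number of degrees of freedom that gives accuracy $\varepsilon$ is of exact order $\ln^2(1/\varepsilon)$. The modes in (a) are built from the optimal history. In the dimensions studied in \cite{BKP}, rapidly converging modes can also be written down in advance.

\stm{Theorem 3}{Let $D$ and $\sigma$ be analytic on $I$, and $\rho_f$ analytic on $\bar A$.
(a) For $A=(0,1)$, let $V$ be spanned by $\rho_f-\br$ and the real and imaginary parts of
\begin{equation}
x(1-x)\Big(\frac{x}{1-x}\Big)^{i\pi k/2n},\qquad 0\le k\le n^2 .\label{basis}
\end{equation}
Then $M=\dim V\le2n^2+2$ and $\phi_V-\phi\le e^{-c\sqrt M}$ for large $n$.
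(b) Let $\bar A$ be the image of the closed unit disc, with polar coordinates $(r,\vartheta)$, under an analytic diffeomorphism. Let $V$ be spanned by $\rho_f-\br$, by $1-r^2$, and by the real and imaginary parts of
\[
r(1-r^2)\,e^{ij\vartheta}\Big(\frac r{\sqrt{1-r^2}}\Big)^{i\pi k/2n},\qquad |j|\le n,\quad |k|\le n^2 .
\]
Then $\phi_V-\phi\le e^{-cM^{1/3}}$ for large $n$.}

Apart from the final profile itself, the basis (\ref{basis}) does not depend on the model or the reservoirs. By Theorem 2(b) its exponent is optimal. Root-exponential rates are familiar from the approximation of functions with endpoint singularities \cite{Stenger}, and slow convergence of eigenfunction series is a classical boundary effect \cite{GO}. The work here lies in establishing both, with matching lower bounds, for the minimal value of a non-convex action whose minimizers are not known.

In summary, the effective finite-dimensional theory of \cite{BKP} converges for general interacting systems. With normal modes its error is given by Eq. (\ref{K}). With optimal modes the error is root-exponential, and in general it cannot be exponential.

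Finally, we note the scope of these statements. They concern the variational problem (\ref{S}), whose microscopic derivation is taken as given. Their constants depend on the model and the profile. Domains with corners are not covered. Models with unbounded mobility, such as the Kipnis--Marchioro--Presutti chain, are covered only if the interval (\ref{conf}) below lies inside $\mu(I)$ and histories are restricted to a compact density interval around it. We do not know the optimal rate for modes fixed in advance when $d\ge2$.

\section{Appendix}

Throughout, $\iint$ is the integral over $A\times(0,\infty)$, and $\|\cdot\|$ is the $L^2$ norm. We set $\Pi'=D$, $\mathbf E=\nabla\bar\mu$, $q=\bar\mu-\nu$ and $z=(p,q)$. For a large fixed $m>d+2$, $X_\gamma$ is the space of pairs $z$ vanishing on $\partial A$ with $e^{\gamma s}z\in W^{2,1}_m(A\times(0,\infty))$. Its elements are bounded and H\"older continuous in $s$ with values in $C^1(\bar A)$.

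\subsection{Regularity of optimal histories}

We use the following facts for a coefficient $D(x,s)$ lying between positive constants, with smooth boundary data.
\begin{itemize}
\item[(T1)] The operator $\partial_s-D\Delta$ with a bounded drift obeys the maximum principle, and its solutions with zero boundary values decay exponentially. The barrier is $e^{-\gamma s}(C-e^{\kappa x_1})$.
\item[(T2)] A bounded $f$ with $|\partial_sf-D\Delta f|\le C(1+|\nabla f|^2)$ is H\"older continuous up to $\partial A$, away from the initial time. The bound does not involve the continuity of $D$ \cite{KS,Lieb}.
\item[(T3)] Suppose $\partial_sf=\nabla\cdot(D\nabla f+\mathbf F)$ with $C^1$ initial data, and $\iint|\mathbf F|^2\le Cr^{d+2\alpha}$, $\alpha>0$, on all small parabolic cylinders of radius $r$. Then $f$ is H\"older continuous up to the boundary, with a bound in terms of $C$, the data and its local $L^2$ norm \cite{Morrey}.
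\item[(T4)] The $W^{2,1}_m$ estimates hold for uniformly continuous $D$, and the Schauder estimates for H\"older continuous $D$ \cite{LSU,Lieb}.
\end{itemize}

\stm{Lemma 1}{Optimal histories exist. Each solves (\ref{H}) with $z\in X_\gamma$ for some $\gamma>0$ and every $m$, is smooth on $\bar A\times(0,\infty)$, and satisfies
\begin{equation}
\min\mu(\rho_f)-\operatorname{osc}\mu(\rho_B)\le\mu(\rho)\le\max\mu(\rho_f)+\operatorname{osc}\mu(\rho_B).\label{conf}
\end{equation}}

It suffices to prove this and the theorems for the second class of models. Given a lattice gas, extend $D$ to $\mathbb R$ and replace $\sigma$ by a larger function of the second class, unchanged near the densities allowed by (\ref{conf}). This can only lower $S$, and by the lemma it preserves $\phi$ and the optimal histories. Lower bounds on $\phi_V-\phi$ therefore carry over. So do our upper bounds, whose trial histories are uniformly close to an optimal one.

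\emph{Proof.} Let $\rho,\tilde\rho$ be histories with $\nabla\rho$ bounded. We also allow $\rho=\br$. Put $\delta=\tilde\rho-\rho$, and let $\mathbf f$ be the difference of their fields $\J+D\nabla\rho$. Then $\partial_s\delta=\nabla\cdot\mathbf f-\Delta(\tilde\Pi-\Pi)$. Pairing with $(-\Delta)^{-1}\delta$ gives $\|\delta\|\le C\|\mathbf f\|$. Pairing with $\delta$, and using $\nabla(\tilde\Pi-\Pi)=\tilde D\nabla\delta+O(\delta)$, then gives
\begin{equation}
\|\delta\|_\E\le C\|\mathbf f\|.\label{en}
\end{equation}
The same holds on any interval $(s,\infty)$. Taking $\rho=\br$ shows that minimizing sequences are bounded in $\E$, hence locally compact in $L^2$. The action is convex in $\J+D\nabla\rho$, so their weak limits are optimal. Fix any optimal history $\rho^*$.

\emph{A regularized problem.} Write $\J=D\nabla\rho+\sigma(\vv-\mathbf E)$. Let $F$ be the local equilibrium functional, with $\delta F/\delta\rho=\mu-\bar\mu$ and $F[\br]=0$. We have $\J+D\nabla\rho=\sigma[\vv+\nabla(\mu-\bar\mu)]$ and $dF/ds=-\int\J\cdot\nabla(\mu-\bar\mu)$. Hence the action equals
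\[
F[\rho_f]+\iint\big(\tfrac12\sigma|\vv|^2+U\big),\qquad U=-(\Pi-\bar\Pi)\Delta\bar\mu-\tfrac12(\sigma-\bs)|\mathbf E|^2=O(u^2).
\]
Add the penalty $\iint e^{-s}(\sqrt{1+(\rho-\rho^*)^2}-1)$, and minimize under the constraint $|\vv|\le v_*$, where $v_*>\max|\mathbf E|$. Smooth histories equal to $\br$ at large $s$ are dense in $\E$ and have bounded $\vv$, and $S$ is upper semicontinuous in $\E$. So as $v_*\to\infty$ the minimum tends to $\phi$, and the minimizers tend to $\rho^*$ locally in measure.

At fixed $v_*$ the minimizer is H\"older continuous by (T3). A change of $\vv$ during a finite time changes $\rho$ by a solution of a linear equation whose adjoint obeys (T1). This change decays exponentially, so the usual first variation applies. It shows that $\vv$ is the projection of $\nabla q$ on the ball of radius $v_*$, where $q$ is the bounded solution, vanishing on $\partial A$, of
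\[
-\partial_sq=D\Delta q+\sigma'(\mathbf E-\vv)\cdot\nabla q+\tfrac12\sigma'|\vv|^2+\partial_\rho U+f .
\]
Here $f$ is the derivative of the penalty, and $|f|\le e^{-s}$. For $\nu=\bar\mu-q$ this reads
\begin{equation}
\partial_s\nu+D\Delta\nu+\tfrac12\sigma'|\nabla\nu|^2=\tfrac12\sigma'|\vv-\nabla q|^2+f,\qquad|\vv-\nabla q|\le|\nabla\nu| .\label{nu}
\end{equation}

\emph{Bounds independent of $v_*$.} By (T1), $|\nu|\le\max|\bar\mu|+1$. By (T2), $q$ is uniformly H\"older continuous with some exponent $\alpha$, up to $s=0$, since its equation runs backward in $s$.

Take a cylinder $B_r\times(s,s+r^2)$ and a cutoff $\zeta$ vanishing on its side and at its later end. Subtract from $q$ a constant, equal to zero if the cylinder meets $\partial A$, so that the result $q_0$ is $O(r^\alpha)$. Put $Y=\|\zeta^2|\nabla q|^2\|$ and $w=r^{(d+2)/2}$, so that $\|\zeta\nabla q\|^2\le CYw$. Multiplying the equation for $\zeta^2q_0$ by $\Delta(\zeta^2q_0)$ needs no continuity of $D$, and gives
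\[
\|\zeta^2\nabla^2q\|\le C\big(Y+r^{-1}\sqrt{Yw}+r^{\alpha-2}w\big).
\]
Integrating $\iint\zeta^4|\nabla q|^2\nabla q\cdot\nabla q_0$ by parts gives
\[
Y\le Cr^\alpha\big(\|\zeta^2\nabla^2q\|+r^{-1}\sqrt{Yw}\big).
\]
For small $r$ these imply $Y\le Cr^{2\alpha-2}w$, and therefore $\|\zeta\nabla q\|^2\le Cr^{d+2\alpha}$. Since $|\vv|\le|\nabla q|$, (T3) makes $\rho$ uniformly H\"older continuous.

Now (T4) applies to (\ref{nu}) on unit time intervals. The quadratic terms are absorbed using the inequality \cite{Nir}
\[
\|\nabla q\|_{L^{2m}}^2\le C\|q\|_{W^{2,m}}^{\theta}\|q\|_{C^\alpha}^{2-\theta},\qquad\theta=\frac{2(1-\alpha)}{2-\alpha}<1 .
\]
Thus $\nabla q$ is uniformly bounded, and $\vv=\nabla q$ for large $v_*$. The density then solves
\begin{equation}
\partial_s\rho=\nabla\cdot(D\nabla\rho-\sigma\nabla\nu).\label{rho}
\end{equation}
By (T4), $\nabla\rho$ is H\"older continuous, and then $\rho$ is bounded in $W^{2,1}_m$ on unit time intervals.

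\emph{The limit.} As $v_*\to\infty$ we have $f\to0$ in $L^m$. So $\rho^*$ satisfies (\ref{rho}) and the second equation of (\ref{H}), and these two imply the first. By (T1), $\nu$ lies between the extreme values of $\mu(\rho_B)$, while $p$ lies between the extreme values of $p(0)$ and decays exponentially. This gives (\ref{conf}). Exponential decay of $u$ follows from (\ref{en}) on $(s,\infty)$. Interpolation and (T4) upgrade the decay to $z\in X_\gamma$, and Schauder estimates give smoothness for $s>0$. \hfill$\square$

The bound on $\nabla\nu$ involves $\rho_f$ only through its $C^1$ norm. On $\partial A$, Eq. (\ref{H}) gives $\beta=\Delta\Pi(\rho_f)-\sigma'\nabla\rho_f\cdot\nabla\nu+\chi\sigma'|\nabla\nu|^2$. A $C^1$-small change of $\rho_f$ can make $\Delta\rho_f$ as large as we like at a boundary point. This proves the density claim made after Theorem 2.

\subsection{Histories of nearly minimal action}

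Let $\rho$ be a history solving (\ref{H}), with a common source $f$ added to the right sides of both equations. The source does not affect (\ref{rho}) or the relation $\J+D\nabla\rho=\sigma\nabla p$. For another history $(\tilde\rho,\tilde\J)$ put $\delta=\tilde\rho-\rho$ and
\begin{equation}
\RR=\tilde\J+\nabla\tilde\Pi-\tilde\sigma\nabla p=(\tilde\J-\J)+\nabla(\tilde\Pi-\Pi)-(\tilde\sigma-\sigma)\nabla p .\label{R}
\end{equation}
Complete the square in the action, integrate by parts, and use the equation for $p$ and $\delta(0)=0$. The result is the exact identity
\begin{equation}
\tilde S-S=\iint\frac{|\RR|^2}{2\tilde\sigma}-\iint\Big[(\tilde\Pi-\Pi-D\delta)\Delta p+\tfrac12(\tilde\sigma-\sigma-\sigma'\delta)|\nabla p|^2\Big]+\iint f\delta.\label{ex}
\end{equation}
The middle term is at most $C\iint\omega\delta^2$ in size, where $\omega=|\Delta p|+|\nabla p|^2\in L^m$. This quadratic form is compact on $\E$, because $\E\subset L^2\cap L^{2+4/d}$ and $2m/(m-1)<2+4/d$. For optimal $\rho$, the choice $\tilde\J-\J=\nabla\Delta^{-1}\partial_s\delta$ gives
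\begin{equation}
S[\tilde\rho]-\phi\le C\|\delta\|_\E^2.\label{up}
\end{equation}
The reverse inequality can fail at a degenerate minimum. The next lemma, a Lyapunov--Schmidt reduction, replaces it.

\stm{Lemma 2}{Suppose $S[\tilde\rho_j]\to\phi$. Along a subsequence, $\tilde\rho_j$ converges weakly to an optimal history with fields $z$, and the following holds for each small $\eta>0$. There are histories $\rho_j$ whose fields $z_j\to z$ in $X_\gamma$ solve (\ref{H}) with sources tending to zero in $C_c^\infty(A\times(0,\infty))$, such that for large $j$
\begin{equation}
S[\tilde\rho_j]-\phi\ \ge\ (1-\eta)\iint\frac{|\RR_j|^2}{2\tilde\sigma_j}\ \ge\ c\,\|\tilde\rho_j-\rho_j\|_\E^2 .\label{sh}
\end{equation}}

\emph{Proof.} Write (\ref{H}) and the condition $p+\nu=\mu(\rho_f)$ at $s=0$ as $\mathcal G(z)=0$. The map $\mathcal G$ is smooth from $X_\gamma$ to the corresponding space of sources and initial traces.

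For small $\gamma\ge0$ its derivative at $z$ is Fredholm of index zero. Indeed, up to a compact operator we may delete the lower-order terms for $s<T$ and give them their $s\to\infty$ values for $s>T$. The $p$ equation is then solved forward in $s$. The $q$ equation is solved backward from $s=\infty$, where its generator $\bs^{-1}\bD\Delta(\bs\,\cdot)$ is stable. It contains $p$ only for $s>T$. The condition at $s=0$ closes a loop $p(0)\mapsto q(0)$ whose norm is exponentially small in $T$. The modified operator is therefore invertible for large $T$.

By compactness, for any $\eta'>0$ there are finitely many independent $\ell_i\in C_c^\infty(A\times(0,\infty))$ such that
\begin{equation}
\iint\omega\delta^2\le\eta'\|\delta\|_\E^2\qquad\text{whenever all }\iint\ell_i\delta=0.\label{cp}
\end{equation}
Add the source $f=\sum c_i\ell_i$ with unknown $c_i$, and prescribe the numbers $\iint\ell_i\rho$. The enlarged system still has index zero. Let $(\delta,\dot p,\dot c)$ lie in the kernel of its linearization. Integrating $\partial_s(\dot p\,\delta)$ gives
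\begin{equation}
\iint\sigma|\nabla\dot p|^2=\iint\big(D'\Delta p+\tfrac12\sigma''|\nabla p|^2\big)\delta^2 .\label{ker}
\end{equation}
The proof of (\ref{en}) gives $\|\delta\|_\E^2\le C\|\nabla\dot p\|^2+C\iint\omega\delta^2$. For small $\eta'$, (\ref{cp}) then forces $\delta=\dot p=0$, and hence $\dot c=0$.

The implicit function theorem now provides $\rho_j$ with $\iint\ell_i\rho_j=\iint\ell_i\tilde\rho_j$. Apply (\ref{ex}) to the pair $\rho_j,\tilde\rho_j$. The source term vanishes, and (\ref{cp}) persists with $2\eta'$. By (\ref{en}), $\|\delta\|_\E^2\le C\|\RR_j\|^2+C\iint\omega\delta^2$. Taking $\eta'$ small and using $S[\rho_j]\ge\phi$ gives (\ref{sh}). \hfill$\square$

\subsection{Error of the normal-mode truncation}

The Dirichlet operator $L=-\bD\Delta$ is self-adjoint on $L^2(dx/\bD)$. We take the $e_k$ orthonormal there and write $H_\theta$ for the domain of $L^{\theta/2}$. Let $Q$ project on the $e_k$ with $k>M$, and set $\Lambda=\lambda_M$. Substitution in (\ref{modes}) shows that $\bD\rho_k=\mathcal Ce_k$, where
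\[
\mathcal C=\tfrac12\bs+\mathcal B,\qquad \mathcal B=\int_0^\infty e^{-tL}We^{-tL}dt,\qquad W=\tfrac12\bD\Delta\bs .
\]
The integral shows that $\mathcal B$ maps $H_0\to H_1$ and $H_{-1}\to H_0$. The identity $L\mathcal B+\mathcal BL=W$ then shows that it maps $H_1\to H_2$ and $H_2\to H_3$. Equation (\ref{modes}) also gives $\langle g,\mathcal Cg\rangle=\int_0^\infty dt\int\bs|\nabla e^{-tL}g|^2$, which is positive for $g\ne0$. Since $\mathcal B$ is compact, $\mathcal C$ is invertible on $H_0$. By the mapping properties, duality and interpolation, it is invertible on $H_\theta$ for $-1\le\theta\le2$. Thus $h=\mathcal C^{-1}(\bD u)$.

For $s>0$ we have $\mathcal Bh\in H_3$, so $\Delta\mathcal Bh=0$ on $\partial A$. On the boundary this gives the first of the relations
\[
\tfrac12\sigma\Delta h=\Delta(\bD u)-\sigma'\br_nh_n,\qquad
\Delta(\bD u)+D'u_n^2=\Delta\Pi(\rho)=\sigma'(\br_n+u_n)p_n-\chi\sigma'p_n^2 .
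\]
The second follows from $\partial_s\rho=\partial_sp=0$ there. Together they show that
\begin{equation}
g:=Lh=-2Db/\sigma\quad\text{on }\partial A.\label{g}
\end{equation}

The next lemma is a boundary version of Weyl's law, in the spirit of \cite{Ozawa}.

\stm{Lemma 3}{Let $g\in H^\theta(A)$ with $\theta>1/2$, and let $f$ be continuous on $\bar A$. Then $\|QL^{-1}g\|_{H_i}\le C\Lambda^{i/2-5/4}\|g\|_{H^\theta}$ for $i=0,1,2$, and
\[
\Lambda^{3/2}\int_Af\,|\nabla QL^{-1}g|^2\to\frac2{3\pi}\oint f\,g^2D^{-1/2}.
\]}

\emph{Proof.} With $g=\sum g_ke_k$, consider
\[
\mathcal K(\varepsilon)=\sum_k\frac{\varepsilon^2\lambda_kg_k^2}{1+\varepsilon^2\lambda_k}=\min_{v\in H^1_0}\int\Big(\frac{(g-v)^2}{\bD}+\varepsilon^2|\nabla v|^2\Big).
\]
Take for $v$ the function $g$ mollified on scale $\varepsilon$ and cut off in a boundary layer of that width. This gives $\mathcal K\le C\varepsilon\|g\|_{H^\theta}^2$. Hence $\sum_{\lambda_k\ge\Lambda}g_k^2\le C\Lambda^{-1/2}\|g\|^2_{H^\theta}$, which proves the bounds. By density we may now take $g$ smooth.

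Let $y$ be smooth and positive in $A$, and equal to the distance to $\partial A$ near $\partial A$. Then
\begin{equation}
(1+\varepsilon^2L)^{-1}g=g-g\,e^{-y/(\varepsilon\sqrt{\bD})}+v_1,\qquad\|v_1\|+\varepsilon\|\nabla v_1\|=O(\varepsilon^{3/2}),\label{bl}
\end{equation}
because the explicit terms solve the equation up to $O(\varepsilon^{3/2})$ in $L^2$. It follows that $\mathcal K/\varepsilon\to G=\oint g^2D^{-1/2}$. Karamata's Tauberian theorem for Stieltjes transforms, with the monotone density theorem \cite{BGT}, yields $\Lambda^{1/2}\sum_{\lambda_k>\Lambda}g_k^2\to2G/\pi$. In particular, multiplicities of $\lambda_M$ are immaterial. Summation by parts gives $\Lambda^{3/2}\sum_{k>M}g_k^2/\lambda_k\to2G/3\pi$, which is the case $f=1$.

For general $f$, approximate the indicator of $x>1$ in $L^2(x^{-5/2}dx)$ by a finite combination $\psi(x)$ of the functions $x/(x+\kappa)$, $\kappa>0$. This is possible because a Stieltjes transform determines its density. By the asymptotics just proved, replacing $Q$ by $\psi(L/\Lambda)$ changes $\Lambda^{3/4}\nabla QL^{-1}g$ by an arbitrarily small amount in $L^2$ as $\Lambda\to\infty$. By (\ref{bl}), the measure $\Lambda^{3/2}|\nabla\psi(L/\Lambda)L^{-1}g|^2dx$ tends to a constant times the surface measure with density $g^2D^{-1/2}$. The same is therefore true for $Q$, and $f=1$ fixes the constant. \hfill$\square$

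\emph{Upper bound in Theorem 1.} Fix an optimal history. By Lemma 1, $z\in C^{1+\alpha,(1+\alpha)/2}$ for every $\alpha<1$. Apply Schauder estimates on cylinders of radius $\sqrt s$, after subtracting the first-order Taylor polynomial. With $\alpha=0.95$ they give
\[
\|\partial_su\|_{C^{3/4}}+\|u\|_{C^{2+3/4}}\le Cs^{-2/5}\qquad(s\le1),
\]
and these norms decay exponentially for large $s$. For $1/2<\theta<3/4$ it follows that $g=Lh\in L^2_sH^\theta$ and $\partial_sh\in L^2_sH_\theta$. Also $h$ is bounded in $H_{\theta'}$ for every $\theta'<2$.

Take $\delta=-\mathcal CQh/\bD$. For large $M$ we have $\delta(0)=0$, so $\rho+\delta$ is an $M$-mode history. Since $d\le3$, $\delta\to0$ uniformly. Moreover
\[
\|\delta\|=O(\Lambda^{-5/4}),\qquad\|\nabla\delta\|=O(\Lambda^{-3/4}),\qquad\|\partial_s\delta\|_{L^2_sH^{-1}}=o(\Lambda^{-3/4}).
\]
By compactness of the form $\iint\omega\delta^2$, the middle term of (\ref{ex}) is $o(\Lambda^{-3/2})$. With $\tilde\J-\J=\nabla\Delta^{-1}\partial_s\delta$, Eq. (\ref{R}) gives $\RR=-(\tilde D\bs/2\bD)\nabla Qh+o(\Lambda^{-3/4})$ in $L^2$. Lemma 3, dominated convergence in $s$, and (\ref{g}) yield
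\[
\limsup\Lambda^{3/2}(\phi_M-\phi)\le\frac2{3\pi}\int ds\oint\frac\sigma8\,g^2D^{-1/2}=K .
\]

\emph{Lower bound in Theorem 1.} Choose $M$-mode histories $\tilde\rho$ with $S[\tilde\rho]=\phi_M+o(\Lambda^{-3/2})$, along any sequence of $M$. Apply Lemma 2, and let $\rho_j$, $h_j$ refer to the comparison histories. By the upper bound, $\delta=\tilde\rho-\rho_j$ has $\|\delta\|_\E=O(\Lambda^{-3/4})$. The function $k=\mathcal C^{-1}(\bD\delta)$ satisfies $Qk=-Qh_j$. On compact time intervals in $(0,\infty)$, $\rho_j$ converges with all derivatives to the limiting optimal history, by (T4).

Let $g^0(x,s)$ be smooth and supported in such an interval. Put $h^0=QL^{-1}g^0$ and $\psi=-\bD h^0/(D\bs)$, with $D=D(\rho_j)$. Then
\begin{equation}
\iint\frac{|\RR|^2}{2\tilde\sigma}\ge\iint\RR\cdot\nabla\psi-\tfrac12\iint\tilde\sigma|\nabla\psi|^2 .\label{dual}
\end{equation}
Lemma 3 bounds $\psi$ and $\partial_s\psi$ by $C\Lambda^{-5/4}$, $\nabla\psi$ by $C\Lambda^{-3/4}$, and $\nabla^2\psi$ by $C\Lambda^{-1/4}$, in $L^2(A)$ and uniformly in $s$. The following contributions to (\ref{dual}) are therefore $o(\Lambda^{-3/2})$:
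\begin{align*}
\Big|\iint(\tilde\J-\J)\cdot\nabla\psi\Big|&=\Big|\iint\delta\,\partial_s\psi\Big|\le C\Lambda^{-2},\\
\Big|\iint\psi\,\nabla\cdot[(\tilde\sigma-\sigma)\nabla p]\Big|&\le C\Lambda^{-2},\\
\Big|\iint(\tilde\Pi-\Pi-D\delta)\Delta\psi\Big|&\le C\int\|\delta\|_{L^4}^2\|\Delta\psi\|\,ds\le C\Lambda^{-7/4},\\
\iint|\tilde\sigma-\sigma||\nabla\psi|^2&\le C\int\|\delta\|_{L^3}\|\nabla\psi\|\|\nabla\psi\|_{L^6}\,ds\le C\Lambda^{-7/4}.
\end{align*}
The last two lines use $H^1\subset L^6$ for $d\le3$.

What remains of the first term of (\ref{dual}) is $\iint\nabla(D\delta)\cdot\nabla\psi$. Moving smooth multipliers from one factor to the other costs $O(\|k\|_{H^1}\|h^0\|)=O(\Lambda^{-2})$. So does dropping $\mathcal Bk\in H_2$. Up to such errors the term equals
\[
-\tfrac12\iint\nabla k\cdot\nabla h^0=\tfrac12\iint\nabla Qh_j\cdot\nabla h^0 .
\]
By (\ref{sh}), Lemma 3 and polarization, along the subsequence,
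\[
\liminf\Lambda^{3/2}(\phi_M-\phi)\ge(1-\eta)\frac2{3\pi}\int ds\oint D^{-1/2}\Big(\frac{gg^0}2-\frac{(g^0)^2}{2\sigma}\Big).
\]
Letting $g^0\to\sigma g/2$ and $\eta\to0$ gives $K$ of the limiting history. Together with the upper bound, this proves (\ref{K}) and shows that the minimum is attained. \hfill$\square$

\emph{The SSEP example.} Here $D'=0$ and $\sigma''<0$. By (\ref{ex}) and (\ref{en}), a solution of (\ref{H}) is the unique optimal history. By (\ref{ker}), the linearization is invertible. The history therefore depends analytically on $(\rho_0,a,\epsilon)$, throughout the connected set where $0<\rho_f<1$.

Write $\nu=\mu(\br+a^2G)$. The solution of \cite{DLS,MFT02} states that $\partial_sG=G''$, $G=0$ at the ends, and
\[
u=a^2G+\chi(\br+a^2G)\,\frac{G''}{(1+aG')^2}.
\]
Hence $G=-\epsilon\pi^{-2}e^{-\pi^2s}\sin\pi x+O(a)$. Equation (\ref{modes}) gives $u=\bar\chi h+a^2\partial_x^{-2}h$, so
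\[
h=\frac{G''}{(1+aG')^2}\,\frac{\chi(\br+a^2G)}{\bar\chi}+O(a^3).
\]
For $s>0$, $G''$ and $G''''$ vanish at the ends. There we find
\[
b=\chi h''=\sigma'a^2G'G'''+O(a^3)=-\sigma'(\rho_0)\,a^2\epsilon^2e^{-2\pi^2s}+O(a^3).
\]
Inserting this in (\ref{K}) gives (\ref{ssep}). At $s=0$ the boundary value of $\chi h''$ is zero for $\rho_f$ itself. It jumps by the same amount as $u''$, which by (\ref{rho}) is $-\beta$. Thus $\beta=-b(0^+)$. This is an analytic function of the parameters that does not vanish identically, so $\beta\neq0$ and $K>0$ almost everywhere.

\subsection{Root-exponential approximation}

Fix an optimal history. Let $T_\tau$ be one of two kinds of transformation. The first is the time dilation $s\mapsto e^\tau s$. The second, in the setting of Theorem 3, is composition with the flow of an analytic vector field on $\bar A$ tangent to $\partial A$.

\stm{Lemma 4}{For analytic $D$ and $\sigma$, the map $\tau\mapsto T_\tau z$ extends holomorphically to a disc about $0$, with values in $X_0$.}

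\emph{Proof.} We use Angenent's parameter trick \cite{Ang}, adapted to a possibly degenerate minimum. The $T_\tau$ form a strongly continuous group on $X_0$. Changing variables in (\ref{H}) gives $\mathcal G(\tau,T_\tau z)=0$, with $\mathcal G$ analytic near $(0,z)$.

Choose finitely many functionals $\ell$ that separate the finite-dimensional kernel of $\mathcal G'(z)$. Average them over the group with a narrow Gaussian weight. They still separate the kernel, and $\tau\mapsto\ell(T_\tau z)$ is now entire. The operator $(\mathcal G'(z),\ell)$ is injective with range of finite codimension, so it has a bounded left inverse $\mathcal P$. The analytic implicit function theorem applies to the equation $\mathcal P\big(\mathcal G(\tau,\tilde z),\ell(\tilde z)-\ell(T_\tau z)\big)=0$. For small real $\tau$ its unique local solution is $\tilde z=T_\tau z$. \hfill$\square$

We need two approximation facts.

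(i) Let $g(\xi)$ be bounded and holomorphic in a strip about the real axis, with values in a Banach space. Then there is a trigonometric polynomial of period $4n$ and degree $n^2$ that is bounded in $C^1(\mathbb R)$ uniformly in $n$, and is within $Ce^{-cn}$ of $g$ in $C^1[-n,n]$.

To see this, multiply $g$ by $\frac12[\tanh(\xi+2n)-\tanh(\xi-2n)]$ and sum the translates by multiples of $4n$. This changes $g$ by $O(e^{-2n})$ near $[-n,n]$. The result is bounded in a strip, so its Fourier coefficients are $O(e^{-c|k|/n})$. Truncate at $|k|=n^2$.

(ii) Suppose $u(0)\in V$ and every $u(s)$ is within $\varepsilon$ of $V$ in $H^1_0\cap L^\infty$. Then $\phi_V-\phi\le C\varepsilon^\kappa$ for some $\kappa>0$.

To see this, interpolate the approximants linearly on a time grid of step $\sqrt\varepsilon$. Start at $u(0)$, and use the approximant $0$ beyond $s=\gamma^{-1}|\ln\varepsilon|$. Both $u\in C^1(\bar A)$ and $\partial_su=\nabla\cdot\J\in H^{-1}$ are H\"older continuous in $s$ and decay exponentially. The error is therefore bounded by a positive power of $\varepsilon$, uniformly and in $\E$. Now apply (\ref{up}).

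\emph{Proof of Theorem 2(a).} By Lemma 4 for dilations, $\xi\mapsto u(e^\xi)\in C^1(\bar A)$ is bounded and holomorphic in a strip. Let $V$ be spanned by $u(0)$ and the $2n^2+1$ real coefficients of the polynomial in (i). It approximates $u(s)$ within $Ce^{-cn}$ for $e^{-n}\le s\le e^n$. For smaller $s$ use $u(0)$, and for larger $s$ use $0$. Then (ii) gives the claim. \hfill$\square$

\emph{Proof of Theorem 3.} (a) The flow of $x(1-x)\partial_x$ translates $\xi=\ln[x/(1-x)]$. For small complex $\tau$ it multiplies $x(1-x)$ by a factor bounded above and away from zero. By Lemma 4, $T_\tau u(s)$ is bounded in $C^1$ and vanishes at the ends. Hence $g=u/[x(1-x)]$ is bounded and holomorphic in a strip of the $\xi$ plane, uniformly in $s$.

Let $e$ be the error in (i). The error in $u$ is $x(1-x)e$, and its $x$ derivative is $(1-2x)e+\partial_\xi e$. This is $O(e^{-cn})$ for $|\xi|\le n$, and bounded on the remaining set, which has length $O(e^{-n})$. So (ii) applies with $\varepsilon=Ce^{-c'n}$.

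(b) Lemma 4 for rotations lets us truncate the Fourier series in $\vartheta$ at $|j|\le n$, with error $Ce^{-cn}$ in $C^1$. The flow of $r(1-r^2)\partial_r$ commutes with rotations and translates $\xi=\ln(r/\sqrt{1-r^2})$. Subtract from the truncated function its central value times $1-r^2$, and divide by $r(1-r^2)$. As in (a), each Fourier coefficient is holomorphic in a strip and bounded there by $Cn$. Apply (i) to each coefficient, and then (ii). Powers of $n$ are absorbed in the exponential, and $M=O(n^3)$. \hfill$\square$

\subsection{Lower bound for arbitrary modes}

Suppose Theorem 2(b) fails. Then there are $M_j\to\infty$ and histories $\tilde\rho_j$ using at most $M_j$ modes, with $S[\tilde\rho_j]-\phi\le e^{-j\sqrt{M_j}}$. By Lemma 2, along a subsequence,
\begin{equation}
\|\tilde\rho_j-\rho_j\|\le\varepsilon_j:=Ce^{-j\sqrt{M_j}/2}.\label{contra}
\end{equation}
We show that a singularity of $\rho_j$ at $s=0$ on the boundary forbids this.

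\emph{Shape of the singularity.} Choose $x_0\in\partial A$ where $\beta\ne0$ for the limiting history. The equation for $\nu_j$ runs backward in $s$. So Schauder estimates bound $\nu_j$ in $C^{2+\kappa,1+\kappa/2}$ up to $s=0$ for some $\kappa\in(0,1)$, and $\beta_j(x_0)\to\beta(x_0)$.

Put $D_0=D(\rho_B(x_0))$ and $\varrho=|x-x_0|^2+2ds\max D$. By (\ref{rho}), the function $\Psi=\Pi(\rho_j)-\Pi(\rho_f)$ has zero initial and boundary values and obeys
\[
(\partial_s-D\Delta)\Psi=D_0\beta_j(x_0)+O(\varrho^{\kappa/2}).
\]
With $y$ as in Lemma 3, define $\Theta=\int_0^s\operatorname{erf}\big(y/2\sqrt{D_0s'}\big)ds'$. It satisfies $\partial_s\Theta-D_0\Theta_{yy}=1$, with $\Theta_{yy}$ bounded and $\Theta_y=O(\sqrt s)$. Hence $(\partial_s-D\Delta)\Theta=1+O(\varrho^{1/2})$. Also $(\partial_s-D\Delta)(s\varrho^{\kappa/2})\ge\varrho^{\kappa/2}$. The maximum principle therefore gives, uniformly in $j$,
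\[
\rho_j-\rho_f=\beta_j(x_0)\,\Theta+O(r^{2+\kappa})\qquad\text{for }|x-x_0|\le2r,\ s\le r^2/D_0 .
\]

Consider the inward normal segments of length $r$ starting within $r$ of $x_0$. On one of them the mean square of $\tilde\rho_j-\rho_j$ over this time interval is at most $C\varepsilon_j^2r^{-d-2}$. Rescale that segment and the time interval to $(0,1)$, and divide by $r^2$. We conclude that the kernel
\[
Z(y,\tau)=\int_0^\tau\operatorname{erfc}\big(y/2\sqrt{\tau'}\big)\,d\tau'
\]
is within $C(\varepsilon_jr^{-(d+6)/2}+r^\kappa)$, in $L^2((0,1)^2)$, of a kernel of rank at most $M_j+1$. With $r=\varepsilon_j^{1/(d+6)}$ this distance is at most $C\varepsilon_j^{\kappa'}$ for some $\kappa'>0$.

\emph{Singular values of $Z$.} Put $y=e^{-\xi}$ and $\tau=e^{-2\xi'}$. Then $y\tau^{-3/2}Z=k(\xi-\xi')$, where $|k(\xi)|\le Ce^{-|\xi|}$. The Mellin transform of erfc gives the Fourier transform
\[
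\hat k(\omega)=\frac{2^{w}\,\Gamma\big(\frac{w+1}2\big)}{\sqrt\pi\,w\,(1+w/2)},\qquad w=1+i\omega .
\]
It has no real zeros, and $|\hat k(\omega)|\ge ce^{-|\omega|}$ by Stirling's formula.

Consider the $n^2$-dimensional space of step functions $f$ with step $1/n$, supported in $[4n,5n]$. Each has at least a fraction $4/\pi^2$ of $\|f\|^2$ in the band $|\omega|\le\pi n$. Hence $\|k*f\|\ge ce^{-\pi n}\|f\|$. The part of $k*f$ outside $[0,9n]$ has norm at most $C\sqrt n\,e^{-4n}\|f\|$, which is negligible for large $n$.

On $[0,9n]^2$ the weights and Jacobians relating $k$ to $Z$ are products of functions of one variable, and lie between $e^{-Cn}$ and $e^{Cn}$. So $Z$ is at distance at least $e^{-Cn}$ from every kernel of rank less than $n^2$. Taking $n=\lceil\sqrt{M_j+2}\,\rceil$ gives $\varepsilon_j\ge e^{-C'\sqrt{M_j}}$, which contradicts (\ref{contra}) for large $j$. \hfill$\square$

\end{document}
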